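\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[LOT-presentations with many conjugating words]
{On the asphericity of LOT-presentations with many conjugating words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local indicability, and hence asphericity, for two classes of
LOT-presentations. The first extends Ivanov's presentations with one arbitrary
conjugating word. In the second, subject to a condition on subtrees, every edge
carries its own arbitrary word in one private letter and one common letter. The
two constructions can be iterated. In particular, the groups of all injective
labeled oriented trees are locally indicable. The asphericity of general
LOT-presentations remains open.
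\end{abstract}
\maketitle

Let $T$ be an oriented tree with vertices $x_1,\dots,x_m$. Let every edge $e$,
going from a vertex $e_-$ to a vertex $e_+$, carry a word $U_e$ in
$x_1^{\pm1},\dots,x_m^{\pm1}$. These data define the LOT-presentation
\begin{equation}
G=\langle x_1,\dots,x_m \ \|\ U_e\,e_-\,U_e^{-1}=e_+,\ e \text{ an edge of } T\rangle .
\end{equation}
A group is {\em locally indicable} if each of its nontrivial finitely generated
subgroups maps onto $\Z$. A 2-complex with $H_2=0$ and locally indicable
fundamental group is aspherical \cite{H82}, \cite{HS83}. Hence (1) is aspherical
whenever $G$ is locally indicable. The known results closest to ours are
(K1)--(K3).

\begin{enumerate}
\item[(K1)] Ivanov \cite{I05}, building on \cite{IK01}, proved that (1) is
aspherical if $T$ is a path and all $U_e$ are powers of one word.

\item[(K2)] Harlander and Rosebrock \cite{HR17} proved that (1) is aspherical if
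the LOT is {\em injective}, that is, the $U_e$ are pairwise distinct letters.
They obtained local indicability under extra hypotheses \cite{HR23}, \cite{HR25},
and ask in \cite{HR25} whether it holds for all injective LOTs.

\item[(K3)] Extending a theorem of Howie \cite{H85}, Barreto and Minian
\cite{BM25} proved local indicability when all relators but one, lifted to the
infinite cyclic cover, have lowest letters that form a triangular pattern.
Rosebrock \cite{R10} proved asphericity for LOTs of complexity two.
\end{enumerate}

The extra relator $x_1$ makes the complex of (1) contractible. So a
non-aspherical presentation (1) would answer Whitehead's asphericity question
\cite{W41}, which is still open (see \cite{I26}), in the negative. These
complexes also model ribbon disc complements \cite{H85}.

In this note we strengthen both (K1) and (K2). Call a subtree $B$ of $T$ a
{\em block} if the words on its edges involve only vertices of $B$. A block
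defines a LOT-presentation of a group $G(B)$, and a single vertex is a block.
Suppose that the vertices of $T$ are distributed among disjoint blocks
$B_0,\dots,B_n$, and put $G_i=G(B_i)$. The $n$ edges that lie in no block are
{\em outer}. Shrinking every $B_i$ to a point $i$ turns $T$ into a tree $\bar T$
on $\{0,\dots,n\}$. Consider the following two conditions.

\begin{enumerate}
\item[(A)] There is a word $U$ with the following property. The words on the
outer edges can be written in $x_1,\dots,x_m$ and a new letter $t$ standing for
$U$. The sets of letters $B_0,\dots,B_n,\{t\}$ can be listed as
$C_0,\dots,C_{n+1}$, and the outer edges as $e_2,\dots,e_{n+1}$, so that for each
$k\ge2$ one of the following holds, the letters of $C_0\cup\dots\cup C_{k-1}$
being called {\em old}:
\begin{enumerate}
\item[(A1)] $e_k$ joins an old letter to a letter of $C_k$, and $U_{e_k}$ is a
word in old letters;
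\item[(A2)] both ends of $e_k$ are old, and $U_{e_k}=Vy^{\pm1}W$, where
$y\in C_k$ and $V,W$ are words in old letters.
\end{enumerate}

\item[(B)] The outer edges can be listed as $e_1,\dots,e_n$ so that both of the
following hold:
\begin{enumerate}
\item[(B1)] $U_{e_k}$ is a word in the letters of $B_0\cup B_k$ which represents
an element of $G_0*G_k$ outside $G_0$;
\item[(B2)] if $X$ is a subtree of $\bar T$ such that $0\notin X$ and $k\in X$
for every edge $e_k$ of $X$, then the words on the edges of $X$ contain no
letters of $B_0$.
\end{enumerate}
\end{enumerate}

\begin{Thm}
Suppose that $G_0,\dots,G_n$ are locally indicable and that {\rm(A)} or {\rm(B)}
holds. Then $G$ is locally indicable and the presentation $(1)$ is aspherical.
\end{Thm}

\begin{Cor}
The group $G$ is locally indicable and $(1)$ is aspherical in each of the
following cases.
\begin{enumerate}
\item[(a)] All $U_e$ are powers of one word.
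\item[(b)] The $U_e$ are nonzero powers of pairwise distinct letters.
\item[(c)] Each $U_e$ is a reduced word in $x_1$ and a letter $y_e\ne x_1$ that
does occur in it, and the $y_e$ are pairwise distinct. Moreover, every subtree
that misses $x_1$ and is not a single vertex has an edge $e$ with $y_e$ outside
this subtree.
\item[(d)] One edge $e^*$ carries an arbitrary word and the other edges carry
letters. All vertices can be reached from two of them by the following rule: if
$e\ne e^*$ and two terms of the triple $(e_-,e_+,U_e)$ are reached, then so is
the third.
\end{enumerate}
\end{Cor}

Part (a) contains (K1). Part (b) contains (K2) and answers the question of
\cite{HR25}. Part (c) applies, for instance, to
$$
\langle x,y_1,\dots,y_n,z_1,\dots,z_n \ \|\ V_iy_{i-1}V_i^{-1}=y_i,\
W_iz_{i-1}W_i^{-1}=z_i,\ i=1,\dots,n\rangle .
$$
Here $y_0=z_0=x$, $\sigma$ and $\pi$ are any permutations, and
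$V_i(x,z_{\sigma(i)})$, $W_i(x,y_{\pi(i)})$ are any $2n$ reduced words other than
powers of $x$. A tree to which Theorem applies can serve as a block of a larger
tree. Thus one may replace every vertex of an injective LOT by a presentation
from (a), each with its own word, and every label by any word that is nontrivial
in the group of the corresponding block.

Case (B) is the main new result. Case (A) is close in spirit to (K3), and for
one-vertex blocks it may well follow from \cite{BM25} after a change of
generators. Our proof is different and allows arbitrary locally indicable blocks.
We fall short of the statement one would most like to have, that (1) is always
aspherical. We cannot prove it even when the $U_e$ take just two arbitrary
values, and we do not know whether (B2) can be omitted.

Besides Bass--Serre theory \cite{S80}, we use the following facts. Below, $M/R$
denotes the quotient of $M$ by the normal closure of $R$.

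\begin{enumerate}
\item[(F1)] Let $A,B$ be locally indicable and $R\in A*B$. If $R$ is not
conjugate into $A$, then $A$ embeds in $(A*B)/R$. If $R$ is conjugate into
neither factor and is not a proper power, then $(A*B)/R$ is locally indicable
\cite{B84}, \cite{H81}, \cite{H82}.

\item[(F2)] A locally indicable group embeds in any group obtained from it by
adjoining $q$ generators and $q$ relators whose matrix of exponent sums in the
new generators is nonsingular \cite{H81}. In particular, if $B\subset B'$ are
blocks and $G(B)$ is locally indicable, then $G(B)$ embeds in $G(B')$.

\item[(F3)] A locally indicable group has a left-invariant total order
\cite{BH72}. Reversing the order if needed, we can make any given nontrivial
element positive.

\item[(F4)] Let a finite directed multigraph have a vertex $0$ such that at least
two directed edges leave every nonempty set of vertices not containing $0$. Then
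it has two edge-disjoint spanning trees directed towards $0$ \cite{E73}.
\end{enumerate}

Local indicability is clearly preserved by subgroups, extensions and direct
limits, and it is preserved by free products by Kurosh's theorem.

\medskip
{\em Proof of Theorem.} It suffices to show that $G$ is locally indicable. Case
(A) rests on the following lemma. The first step of its proof is a relative form
of a classical fact on free decompositions of one-relator groups
\cite[Section II.5]{LS77}, which we obtain by Stallings folding.

\begin{Lem}
Let $N=A_1*\dots*A_q*F$, where $F$ is free and the $A_i$ are locally indicable
groups with $H_1(A_i;\F_2)$ finite. Let $\psi$ be an automorphism of $N$ that
maps every $A_i$ onto a conjugate of $A_i$. Let $R_0\in N$, and suppose that the
elements $R_i=\psi^i(R_0)$, $i\in\Z$, are linearly independent in $H_1(N;\F_p)$
for every prime $p$. Then the quotient of $N$ by the normal closure of all $R_i$
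is locally indicable.
\end{Lem}

{\em Proof.} In this proof, an {\em action} is an action on a tree without
inversions and with trivial edge stabilizers. Let $Q$ be the quotient of $N$ by
finitely many of the $R_i$. Call the conjugates of the images of the $A_i$ in $Q$
{\em special}. Call $D\le Q$ {\em rigid} if $D$ fixes a vertex in every action of
$D$ in which all special subgroups contained in $D$ fix vertices. If a rigid
subgroup embeds in a further quotient, then its image is rigid.

A decomposition $Q=D_1*\dots*D_s*F'$ is {\em standard} if $F'$ is free, the $D_i$
are nontrivial rigid groups with $H_1(D_i;\F_2)$ finite, and every nontrivial
special subgroup is conjugate into some $D_i$. The group $N$ has such a
decomposition. An element of $Q$ is {\em elliptic} if it is trivial or conjugate
into some $D_i$. Every rigid subgroup fixes a vertex in the Bass--Serre tree of a
standard decomposition, so this notion does not depend on the decomposition. Let
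$E(Q)\subset H_1(N;\F_2)$ be spanned by the elements of $N$ that become elliptic
in $Q$. It is finite-dimensional.

{\em Step 1.} Let $M$ be a locally indicable quotient as above with a standard
decomposition, and let $R\in M$ be the image of some $R_i$. Assume that $R$ is
neither elliptic nor a proper power. Choose a standard decomposition
$$
M=S*D_{l+1}*\dots*D_s*F'',\qquad S=D_1*\dots*D_l*F',
$$
such that $R$ is conjugate into $S$ and the number $l+\operatorname{rank}F'$ is
finite and as small as possible. We call $S$ a {\em support} of $R$ and assume
that $R\in S$. We claim the following.
\begin{equation}
\text{If $D_1,\dots,D_l$ and $R$ fix vertices in an action of $S$, then so does $S$.}
\end{equation}
Otherwise $S=S'*S''$, where $S'$ is the stabilizer of the vertex fixed by $R$,
$S''\ne1$, and each of $D_1,\dots,D_l$ is conjugate into $S'$ or $S''$. By
Kurosh's theorem, $S'$ and $S''$ are free products of conjugates of these $D_i$,
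each occurring once in all, and of free groups whose ranks add up to
$\operatorname{rank}F'$. Then $S'$ contradicts the choice of $S$.

If $l+\operatorname{rank}F'=1$, then $S$ is infinite cyclic and $S/R=1$.
Otherwise $S/R$ is locally indicable by minimality and (F1). So $M/R$ is locally
indicable. By (F1), all $D_i$ embed in it.

Let us show that $S/R$ is rigid. Let it act on a tree $\mathcal T$ so that its
special subgroups fix vertices. Then the images of $D_1,\dots,D_l$ fix vertices.
Consider actions of $S$ on trees $\mathcal S$ with finitely many orbits of edges,
in which $D_1,\dots,D_l$ fix vertices and which admit an equivariant map
$f:\mathcal S\to\mathcal T$ taking edges to edges. One is obtained from the
Bass--Serre tree of $S$ by subdividing and collapsing edges. Choose $\mathcal S$
with the fewest orbits of edges.

Suppose that $R$ fixes no vertex of $\mathcal S$. The vertex stabilizers are free
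factors of $S$, so they embed in $S/R$ by (F1). Let $\varepsilon\ne\varepsilon'$
be edges at a vertex $y$ with $f(\varepsilon)=f(\varepsilon')$. If
$\varepsilon'=g\varepsilon$, then $g$ is trivial in $S/R$ and fixes $y$, which is
impossible. If $\varepsilon,\varepsilon'$ lie in different orbits, we fold them
equivariantly. This keeps the edge stabilizers trivial and reduces the number of
orbits, which is also impossible. Hence $f$ is injective. But then $R$ acts
trivially on $\mathcal S$, a contradiction. So $R$ fixes a vertex of
$\mathcal S$. By (2) so does $S$, and $S/R$ fixes a vertex of $\mathcal T$.

Thus $M/R=(S/R)*D_{l+1}*\dots*D_s*F''$ is a standard decomposition, the first
factor being omitted if it is trivial. If $[S]\subset H_1(N;\F_2)$ is spanned by
the elements of $N$ that map into $S$, then
\begin{equation}
E(M/R)=E(M)+[S].
\end{equation}

{\em Step 2.} We prove by induction on $j$ that the quotient of $N$ by $j$
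consecutive elements $R_{i+1},\dots,R_{i+j}$ is locally indicable, that it has a
standard decomposition, and that $R_i$ and $R_{i+j+1}$ are not elliptic in it.
The lemma then follows by taking a direct limit. Note that no finite-dimensional
$\psi$-invariant subspace of $H_1(N;\F_2)$ contains an $R_i$. Applied to $E(N)$,
this settles the case $j=0$.

Let $j\ge1$ and let $M$ be the quotient by $R_1,\dots,R_{j-1}$. By induction,
$R_0$ and $R_j$ are not elliptic in $M$. By independence modulo all primes, they
are not proper powers in $M$. Apply Step 1 to both, with supports $S_0$ and
$S_j$. The groups $M/R_0$ and $M/R_j$ are locally indicable and have standard
decompositions. Put $E_0=E(M/R_0)$ and $E_j=E(M/R_j)$. Then $\psi(E_0)=E_j$ and
$R_0\in E_0$, so neither of $E_0$, $E_j$ contains the other.

If $R_0$ were conjugate into $S_j$, we could apply (2) to the action of $S_0$ on
the tree of the splitting of $M$ into $S_j$ and its complementary factor. As
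$R_0$ fixes only one vertex, $S_0$ would be conjugate into $S_j$, and (3) would
give $E_0\subset E_j$. So $R_0$ is not conjugate into $S_j$, and $S_j$ embeds in
$M/R_0$ by (F1).

If $R_j$ were elliptic in $M/R_0$, we could apply (2) to the action of $S_j$ on
the tree of a standard decomposition of $M/R_0$. This would give
$[S_j]\subset E_0$, whence $E_j\subset E_0$ by (3). So $R_j$ is not elliptic in
$M/R_0$. By symmetry, $R_0$ is not elliptic in $M/R_j$. Applying powers of $\psi$
completes the induction. \qed

\medskip
Assume that (A) holds. Put $G(\{t\})=\langle t\rangle$. For $k\ge1$, let $L_k$ be
the quotient of $G(C_0)*\dots*G(C_k)$ by the relations of $e_2,\dots,e_k$, written
with the letter $t$. Then $G=L_{n+1}/R_0$, where $R_0=t^{-1}U$. Define
$\varphi:L_k\to\Z$ by sending every $x_i$ to $1$ and $t$ to the exponent sum of
$U$. The kernel of $\varphi$ on $G_i$ is the commutator subgroup $G_i'$.

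We claim that the kernel of $\varphi$ on $L_k$ is the free product of a free
group of infinite rank and the groups $G_i'$ with $B_i$ among $C_0,\dots,C_k$.
For $k=1$, after multiplying $t$ by a power of a letter of the other factor if
necessary, $\varphi$ maps both free factors of $L_1$ onto $\Z$. The claim then
follows from Kurosh's theorem.

In case (A1), $L_k$ is an amalgamated product of $L_{k-1}$ and $G(C_k)$. In case
(A2), we first form an HNN extension of $L_{k-1}$ with stable letter $y$ and
then, if $y\ne t$, amalgamate it with $G(C_k)$ along $\langle y\rangle$. Each
time, $\varphi$ maps the edge group isomorphically onto $\Z$. So the kernel acts
on the Bass--Serre tree freely and transitively on edges. It therefore acquires a
free factor $\Z$ in an HNN extension and a free factor $G(C_k)'$ in an
amalgamated product. This proves the claim.

Let $N$ be the kernel of $\varphi$ on $L_{n+1}$, and let $\psi$ be conjugation by
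$x_1$. If $x_j\in B_i$, then $x_j$ normalizes $G_i'$ and $x_1x_j^{-1}\in N$. So
$\psi(G_i')$ is conjugate to $G_i'$ in $N$.

For a finitely generated group $K$ with $K/K'\cong\Z$, the
$\F_p[\Z]$-module $H_1(K';\F_p)$ is finitely generated and has zero coinvariants,
so it is finite. This applies to the $G_i$ and to $G$. Now $G'$ is the quotient
of $N$ by all $\psi^i(R_0)$, and $H_1(N;\F_p)$ is infinite. So the cyclic
submodule generated by $R_0$ is infinite, hence free. By Lemma 1, $G'$ is locally
indicable, and so is $G$. This finishes case (A).

\medskip
For case (B) we need a second lemma. Choosing two spanning trees for an injective
LOT is an idea of Huck, Harlander and Rosebrock \cite{HuR01}, \cite{HR23}.
Counting cells by their extreme edges with respect to an order goes back to
Duncan and Howie \cite{DH91}, Helfer and Wise \cite{HW16}, and Louder and Wilton
\cite{LW17}; see also \cite{HSh20}.

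\begin{Lem}
Let $P=G_0*\dots*G_n$ be a free product of locally indicable groups. Let
$\iota,\tau:\{1,\dots,n\}\to\{0,\dots,n\}$ be two maps, each of which takes every
$k$ to $0$ after finitely many iterations. For $k=1,\dots,n$, let
$$
r_k=U_ku_kU_k^{-1}v_k^{-1},\quad U_k\in(G_0*G_k)\setminus G_0,\quad
1\ne u_k\in G_{\tau(k)},\quad 1\ne v_k\in G_{\iota(k)}.
$$
Then the quotient $G$ of $P$ by the normal closure of $r_1,\dots,r_n$ is locally
indicable.
\end{Lem}

{\em Proof.} Call the number of iterations of $\iota$ taking $k$ to $0$ the
{\em $\iota$-depth} of $k$, and define the $\tau$-depth in the same way.

Let $\mathcal T$ be the Bass--Serre tree whose vertices are the cosets $gG_i$ and
whose edges $(g,k)$, for $g\in P$ and $k\ge1$, join $gG_0$ to $gG_k$. For
$H\le P$, the graph $H\backslash\mathcal T$ has edges $(\omega,k)$ with
$\omega\in H\backslash P$, said to be of {\em type} $k$. Its vertices are the
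{\em central} ones $\omega G_0$ and the {\em peripheral} ones $\omega G_k$,
$k\ge1$. A vertex $\omega G_i$ is {\em free} if $G_i$ acts freely on this orbit.
In that case a left order on $G_i$ orders the orbit, by $\omega g<\omega g'$ if
$g<g'$, and so it orders the edges of any given type at the vertex.

A product of syllables can be read as a path from any $\omega$. A syllable
$s\in G_k$, $k\ge1$, read at $\omega'$, runs along $(\omega',k)$ and then along
$(\omega's,k)$. A syllable from $G_0$ stays at a central vertex. A {\em cell of
type $k$} is a coset $\omega=Hg$ with $\omega r_k=\omega$, together with the
closed path that reads $r_k$ from $\omega$. It determines the element
$gr_kg^{-1}\in H$ up to conjugacy in $H$.

Let $H$ be finitely generated, and let $\Gamma$ be a finite graph which is the
quotient of an $H$-invariant subtree of $\mathcal T$. Fix a finite set of cells
lying in $\Gamma$, and let $\Pi$ be the quotient of $H$ by the elements they
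determine. We will prove:
\begin{equation}
\text{if $\Pi/\Pi'$ is finite, then the image of $H$ in $G$ is trivial.}
\end{equation}
This implies the lemma. Indeed, take a finitely generated subgroup of $G$ with
finite abelianization and lift its generators to $P$. Finitely many conjugates of
the $r_k$ suffice to write a positive power of each lift as a product of
commutators of lifts and of these conjugates and their inverses. Apply (4) to the
subgroup $H$ generated by the lifts and these conjugates, with the corresponding
cells.

We use induction on the number of edges of $\Gamma$. If there are none, then
there are no cells and $H$ is conjugate into some $G_i$, so $H=1$.

Suppose that some edge is not traversed by the cells. If it does not separate
$\Gamma$, then $\Pi$ maps onto $\Z$, contrary to the assumption. If it does, then
$H$ and $\Pi$ are the free products of the corresponding groups for the two
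sides, and induction applies to both sides.

Suppose that some edge is traversed exactly once in all, by a cell with element
$\rho$. This edge does not separate $\Gamma$. After conjugating $\rho$ we have
$H=H_1*\langle\rho\rangle$, where $H_1$ is the group of the rest of $\Gamma$.
Deleting the edge and the cell changes neither $\Pi$ nor the image in $G$, and
induction applies.

We may therefore assume that every edge is traversed at least twice. We will
assign pairwise distinct edges of $\Gamma$ to all cells and all free vertices.

{\em Arcs.} Fix a left order $<_0$ on $G_0$. For each $k$, write
$$
U_k=g_0s_1g_1\cdots s_dg_d,\qquad d\ge1,\quad 1\ne s_i\in G_k,\quad g_i\in G_0,
\quad g_1,\dots,g_{d-1}\ne1 .
$$
By (F3), choose left orders $<_{2i-1}$ on $G_k$ with $s_i$ positive
($1\le i\le d$) and $<_{2i}$ on $G_0$ with $g_i$ positive ($1\le i<d$). These
orders, $d$ and the $g_i$ depend on $k$. The {\em arcs of type $k$} are the
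following directed subpaths of cells.
\begin{itemize}
\item The two subpaths of a cell of type $k$ that read $U_k^{\pm1}$, directed so
as to read $U_k$. Their edges are numbered $1,\dots,2d$.
\item The subpaths of cells that read a syllable $u_l^{\pm1}$ or $v_l^{\pm1}$
belonging to $G_k$, directed so as to read a $<_{2d-1}$-positive element. Their
two edges are numbered $2d-1$, $2d$.
\end{itemize}
Every cell is a union of arcs. Arcs leave central vertices with odd numbers and
peripheral vertices with even numbers. If an arc of type $k$ enters a free vertex
with number $a<2d$, then it leaves with number $a+1$ along a $<_a$-greater edge.

Let $y$ be a free vertex that is left by some arc of type $k$, and let $a$ be the
least number with which this happens. Among the edges along which arcs of type
$k$ leave $y$ with number $a$, let $\varepsilon_k(y)$ be the $<_{a-1}$-greatest.
Then
\begin{equation}
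\text{no arc enters $y$ along $\varepsilon_k(y)$ with a number less than $a$.}
\end{equation}
Indeed, such an arc would leave $y$ with a number at most $a$, hence equal to
$a$, along a greater edge.

It follows that $\varepsilon_k(y)\ne\varepsilon_k(y')$ for $y\ne y'$. Otherwise
$y$ and $y'$ are the two ends of this edge, their least numbers have different
parity, and (5) fails at the end with the larger number. It also follows that,
for peripheral $y$, the edge $\varepsilon_k(y)$ has number $1$ in no arc.

{\em Every free vertex is left by an arc.} This is clear for peripheral vertices.
Suppose that no arc leaves a free central vertex $y$. Let $\Lambda$ be the graph
whose vertices are the edges of $\Gamma$ at $y$ and whose edges are the passages
of cells through $y$. All degrees in $\Lambda$ are at least two, so $\Lambda$
contains a cycle.

Each passage joins the last edges of two arcs, and a cell $\omega$ of type $k$
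has only one passage of this kind. If $\tau(k)\ne0$, it joins a $U_k$-arc to the
$u_k$-arc, and we direct it from the former to the latter. If $\tau(k)=0$, it
joins the last edges $(\omega U_kg_d^{-1},k)$ and $(\omega U_ku_kg_d^{-1},k)$ of
the two $U_k$-arcs, and we direct it from the $<_0$-smaller to the greater.

In both cases the passage starts at $(\omega h,k)$, where $h\in P$ depends only
on $k$. So at most one passage starts at each vertex of $\Lambda$, and the cycle
in $\Lambda$ is a directed one. But along a passage either the $\tau$-depth of
the type drops, or the type is kept and the edge increases with respect to $<_0$.
This is a contradiction.

{\em The assignment.} The two $U_k$-arcs of a cell $\omega$ of type $k$ begin
with the edges $(\omega g_0,k)$ and $(\omega v_kg_0,k)$. We assign one of these
two edges to the cell. If $\iota(k)\ne0$, we take the first edge of the $U_k$-arc
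that begins where the $v_k$-arc of the cell begins. If $\iota(k)=0$, we take
$(\omega g_0,k)$ when $g_0^{-1}v_kg_0$ is $<_0$-positive, and $(\omega v_kg_0,k)$
otherwise. The choice between the two depends only on $k$, so distinct cells get
distinct edges.

To a free peripheral vertex $y$ of type $k$ we assign $\varepsilon_k(y)$. It has
number $1$ in no arc, so it is not assigned to a cell.

To a free central vertex $y$ we assign $\varepsilon_k(y)$, where $k$ has the least
$\iota$-depth among the types of arcs leaving $y$. Suppose that this edge is
assigned to a cell. Then an arc of type $k$ leaves $y$ with number $1$. If
$\iota(k)\ne0$, the $v_k$-arc of the cell leaves $y$ and has type $\iota(k)$,
against the choice of $k$. If $\iota(k)=0$, the other $U_k$-arc of the cell
leaves $y$ with number $1$ along a $<_0$-greater edge, against the choice of
$\varepsilon_k(y)$. So all assigned edges are distinct.

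Let $\Gamma$ have $\eta$ edges and $\nu$ vertices, of which $\nu_0$ are free, and
let $\kappa$ be the number of cells. We have shown that $\kappa+\nu_0\le\eta$. The
group $H$ is the free product of a free group of rank $\eta-\nu+1$ and
$\nu-\nu_0$ nontrivial vertex groups. These are locally indicable, and they are
finitely generated because $H$ is. So $H/H'$ has torsion-free rank at least
$\eta-\nu_0+1>\kappa$. Hence $\Pi/\Pi'$ is infinite. This contradiction proves
(4). \qed

\medskip
Assume now that (B) holds, and argue by induction on $n$. The case $n=0$ is
trivial. If $n=1$, then (A) holds with $U=U_{e_1}$ and
$(C_0,C_1,C_2)=(B_0,B_1,\{t\})$. Let $n\ge2$.

Suppose first that some subtree $X$ as in (B2) has an edge. Its blocks and edges
form a block $B'$ of $T$. There is exactly one $k\in X$ such that $e_k$ is not an
edge of $X$. Every edge $e_l$ of $X$ carries a word in the letters of $B_l$ that
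is nontrivial in $G_l$. So $B'$ satisfies (B), with $B_k$ in the role of $B_0$,
and $G(B')$ is locally indicable by induction. Replace the blocks of $X$ by the
single block $B'$, paired with the edge $e_k$. Condition (B1) persists by (F2).
Condition (B2) persists because the preimage in $\bar T$ of a subtree as in (B2)
is again such a subtree. There are now fewer blocks, and induction applies.

Suppose next that some $e_k$ joins $k$ to $0$ in $\bar T$. Then $B_0$, $B_k$ and
$e_k$ form a block, whose group is locally indicable by the case $n=1$. Take it
as the new $B_0$. Condition (B1) persists by (F2), and (B2) persists since no
other outer word contains letters of $B_k$. Again induction applies.

In the remaining case, draw a directed edge from every $k\ge1$ to each of the two
ends of $e_k$ in $\bar T$. Let $X\subset\{1,\dots,n\}$ be nonempty. Since
$\bar T$ is a tree, the $|X|$ edges $e_k$, $k\in X$, cannot all have both ends in
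$X$. So some directed edge leaves $X$. Suppose that only one does. If $|X|\ge2$,
then $|X|-1$ of these edges form a subtree on $X$ of the kind excluded first. If
$X=\{k\}$, then $e_k$ has $k$ as an end, and this was excluded in the first or in
the second case.

Hence (F4) gives two edge-disjoint spanning trees directed towards $0$. They
define maps $\iota$ and $\tau$ as in Lemma 2 such that $\iota(k)$ and $\tau(k)$
are the two ends of $e_k$. The relation of $e_k$ can be written as
$U_ku_kU_k^{-1}=v_k$, where $U_k=U_{e_k}^{\pm1}$ and $u_k\in B_{\tau(k)}$,
$v_k\in B_{\iota(k)}$ are letters. Letters are nontrivial in the groups of their
blocks, so Lemma 2 shows that $G$ is locally indicable. Theorem is proved. \qed

\medskip
For Corollary, let all blocks be single vertices. In (a), use (A) with
$C_0=\{x_1\}$ and $C_1=\{t\}$, and list the other vertices so that each is
adjacent to an earlier one. In (b), use (B), where $B_0$ is the one letter that
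labels no edge. In (c), use (B) with $B_0=\{x_1\}$; condition (B2) is then
vacuous.

In (d), let $C_0,C_1$ be the two initial vertices, and list the others in the
order in which they are reached. Each new vertex uses a new edge and satisfies
(A1) or (A2). Only $e^*$ is left at the end. Put $U=U_{e^*}$ and list $\{t\}$
last, so that $e^*$ satisfies (A2). \qed

\end{document}
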